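# Moment Lyapunov exponents and the optimal subspace dimension of nonlinear 4DVar-AUS

Claude

*Autonomous unpublished manuscript*

## Abstract

Four-dimensional variational assimilation in the unstable subspace (4DVar-AUS) restricts the analysis increment to $N$ directions transported by the tangent model. Experiments and linear theory place the best $N$ near the number of nonnegative Lyapunov exponents. We determine the optimal dimension for the nonlinear cycle, over infinite time and for small observation error, in randomly forced models with no hyperbolicity assumption. Apart from a borderline case, it is the number of positive *moment* Lyapunov exponents. Their order is one for a perfect model and lies between one and two with small model error. We obtain the leading coefficient of the mean square error at and above the optimum, and its power law below. The hypotheses are verified for the partially observed Lorenz (1996) model with random forcing, where 4DVar-AUS is proved to outperform 4DVar. Two examples, one of them autonomous and deterministic, show that the customary choice of dimension can be worse than 4DVar by an unbounded factor.

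## 1 Introduction

The skill of a forecast depends on how well the instabilities of the flow are controlled when its initial state is estimated. Assimilation in the unstable subspace (Trevisan and Uboldi, 2004) exerts this control by correcting only the growing directions. Trevisan, D'Isidoro and Talagrand (2010, hereafter TDT) gave it a variational form, 4DVar-AUS. In their experiments the error was smallest for a subspace dimension $N$ close to $N^++N^0$, the number of positive and null Lyapunov exponents. Their explanation, which builds on Pires et al. (1996), assumes linear error growth, complete observations and orthogonal Lyapunov vectors. They remarked that fluctuations of the local exponents call for a few more directions, but gave no rule for how many.

The count $N^++N^0$ has since been justified for linear Kalman filters and smoothers (Gurumoorthy et al., 2017; Bocquet et al., 2017; Bocquet and Carrassi, 2017). Accuracy theorems for nonlinear ensemble filters assume hyperbolic dynamics (González-Tokman and Hunt, 2013), or tie the ensemble size to the dimension of the observations (Sanz-Alonso and Waniorek, 2025). Takeda and Miyoshi (2026) give numerical evidence for a minimum ensemble size set by the number of positive exponents.

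It is also known that nonlinearity feeds the stable directions (Ng et al., 2011; Palatella and Trevisan, 2015). Closest to the present work, Grudzien et al. (2018) showed for linear models that transient growth of stable modes can amplify model error to impractical levels, and recommended a larger rank. These studies do not give a sharp criterion for the dimension.

We ask which dimension minimizes the mean square error of the nonlinear 4DVar-AUS cycle. Let $\mu_j(M_n)$ be the $j$-th largest singular value of the tangent propagator over $n$ windows. For a perfect model and small observation error, the answer is

$$N_*=\#\Big\{j:\ \lim_{n\to\infty}\tfrac1n\log \mathbb E\,\mu_j(M_n)>0\Big\},$$

provided that the count is nonzero and none of the limits vanishes. Exchanging $\log$ and $\mathbb E$ gives the Lyapunov exponents, so $N_*\ge N^++N^0$. The difference can be arbitrarily large.

The reason is as follows. With observation error of size $\sigma$, the quadratic terms of the model inject an error of size $\sigma^2$ into the uncorrected directions. Transient growth carries it to order one with a frequency of about $\sigma^{2\alpha}$, where $\alpha$ is the zero of a moment exponent. These bursts dominate the mean square error when $\alpha<1$. Such power laws are familiar from random recursions (Kesten, 1973), stochastic flows (Baxendale and Stroock, 1988) and the bubbling of synchronized oscillators (Ashwin et al., 1994). The work here is to control them when the subspace is computed along the erroneous trajectory and the cycle can lose the truth altogether.

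Section 2 formulates the cycle and proves the main theorem, which also covers model error, a question that TDT left open. Section 3 treats the Lorenz (1996) model and the two examples. Section 4 gives the conclusions.

## 2 Formulation and analysis of the nonlinear cycle

### 2.1 Model and observations

Let $\mathcal D$ be a closed ball in $\mathbb R^I$ or the flat torus $\mathbb T^I=\mathbb R^I/\mathbb Z^I$. On the torus, differences are represented by their shortest lifts.

The model over one window is a map $f_\omega$ from $\mathcal D$ into its interior, with invertible derivative. The forcings $\omega_k$ are known to the assimilating model. They are independent and identically distributed, with full support in a compact metric space $\Omega$. The map $h_\omega$ gives all the observations in a window as a function of its initial state. Both maps are $C^3$ in the state, with derivatives jointly continuous in state and forcing.

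Writing $f_k=f_{\omega_k}$ and $h_k=h_{\omega_k}$, the truth and the observations are

$$x_{k+1}=f_k(x_k),\qquad y_k=h_k(x_k)+\sigma\xi_k,$$

with $\xi_k$ standard Gaussian. The truth lies in a compact set $X\subset\operatorname{int}\mathcal D$ that every $f_\omega$ maps into itself. As in the theory and main experiments of TDT, the cost function has no background term:

$$J_k(x)=|h_k(x)-y_k|^2 .$$

We assume observability over a window and a genuinely nonlinear model.

**(H1)** There is $c>0$ such that $|h_\omega(x)-h_\omega(x')|\ge c|x-x'|$ for all $\omega$ and all $x,x'\in\mathcal D$.

**(H2)** For some $x\in X$, $\omega$ and $v$, the vector $D^2f_\omega(x)(v,v)$ is not a multiple of $Df_\omega(x)v$.

Constants $c,C$ may change from line to line. They never depend on $k$ or $\sigma$.

### 2.2 4DVar-AUS

#### 2.2.1 Lyapunov exponents and moment exponents

Let $\mathbb F$ be the manifold of orthonormal frames of $\mathbb R^I$, taken up to the signs of their vectors. Transporting a frame along the truth, with Gram–Schmidt orthonormalization after each window, defines a Markov chain on $Z=X\times\mathbb F$. Denote its transition operator by $P$.

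**(H3)** For some $m$, the map $z\mapsto P^m(z,\cdot)$ is continuous in total variation. Every nonempty open subset of $Z$ is reached with positive probability from every point.

The chain then has a unique stationary law $\pi$, and $\pi$ has full support. Indeed, the first condition makes the supports of distinct ergodic laws disjoint, while the second makes each support equal to $Z$.

Let $M_n$ be the propagator over $n$ windows. For an initial frame $(v_1,\dots,v_I)$, let $g_n^{(j)}$ be the distance from $M_nv_j$ to the span of $M_nv_1,\dots,M_nv_{j-1}$. These amplification factors multiply over successive time intervals, and $|\log g_n^{(j)}|\le Cn$. The Lyapunov exponents per window are $\lambda_j=\lim n^{-1}\mathbb E\log\mu_j(M_n)$.

**Lemma 1.** *Assume (H3). For each $q>0$ there are numbers $\Lambda_1(q)\ge\dots\ge\Lambda_I(q)$ and a constant $C_q$ such that*

$$C_q^{-1}e^{n\Lambda_j(q)}\le \mathbb E_z\big(g_n^{(j)}\big)^q\le C_q\,e^{n\Lambda_j(q)}\qquad(z\in Z,\ n\ge1).\tag{1}$$

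*Each $\Lambda_j$ is convex and Lipschitz, tends to zero as $q\to0$, and satisfies $\Lambda_j(q)\ge q\lambda_j$. If $\lambda_j<0$, then $\Lambda_j(q)<0$ for small $q$. For $0<q\le1$,*

$$\Lambda_j(q)=\lim_{n\to\infty}n^{-1}\log\mathbb E\,\mu_j(M_n)^q.\tag{2}$$

*Proof.* Put $u_n(z)=\mathbb E_z(g_n^{(j)})^q$. Split $n+t$ windows after the first $t$, and alternatively after the first $n$. This shows that, for some $\beta>1$,

$$\beta^{-t}P^tu_n\le u_n\le\beta^tP^tu_n .$$

At a maximizer of $u_n$ we thus have $P^mu_n\ge\beta^{-m}\max u_n$. By uniform continuity in total variation, $u_n\ge\frac12\beta^{-2m}\max u_n$ on a ball whose radius does not depend on $n$.

By (H3) and compactness there are $T$ and $p>0$ such that, for every $z$ and every ball $B$ of this radius, $P^t(z,B)\ge p$ for some $t\le T$. Hence $\min u_n\ge c\max u_n$, uniformly in $n$. The maximum is submultiplicative and the minimum is supermultiplicative, which gives (1).

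The factor $g_n^{(j+1)}$ is at most the factor $g_n^{(j)}$ of the frame with $v_j$ and $v_{j+1}$ exchanged. This gives the ordering. Convexity follows from Hölder's inequality. The Lipschitz property and the limit at zero follow from $|\log g_n^{(j)}|\le Cn$.

Let $\Delta_j$ be the absolute determinant of the inner products of $v_1,\dots,v_j$ with the first $j$ right singular vectors of $M_n$, so that $\Delta_0=\Delta_I=1$. The volume $g_n^{(1)}\cdots g_n^{(j)}$ lies between $\Delta_j\mu_1\cdots\mu_j$ and $\mu_1\cdots\mu_j$. Therefore

$$\Delta_j\,\mu_j\le g_n^{(j)}\le\mu_j/\Delta_{j-1}.\tag{3}$$

For a uniformly random frame and $0<j<I$, the variable $\Delta_j^2$ has Wilks' distribution: it is a product of independent $\mathrm{Beta}(i/2,(I-j)/2)$ variables, $i=1,\dots,j$. Thus $\mathbb E\Delta_j^{-q}<\infty$ for $q<1$. Averaging the $q$-th power of (3) over frames proves (2) for $q<1$. The case $q=1$ follows because $|\log\mu_j|\le Cn$.

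Since $\pi$ is unique and $Z$ is compact, $n^{-1}\mathbb E_z\log g_n^{(j)}$ converges uniformly to a constant. By (3) this constant is $\lambda_j$, and Jensen's inequality gives $\Lambda_j(q)\ge q\lambda_j$. If $\lambda_j<0$, fix $n$ with $\mathbb E_z\log g_n^{(j)}\le-1$ for all $z$. Then $\max u_n<1$ for small $q$, so $\Lambda_j(q)<0$. ∎

We set $\Lambda_{I+1}=\lambda_{I+1}=-\infty$.

#### 2.2.2 The assimilation cycle

Fix $1\le N\le I$. The cycle carries a background $x_k^b\in\mathcal D$ and an $N$-dimensional subspace $E_k$, both with arbitrary initial values.

1. The analysis $x_k^a$ is a measurably chosen minimizer of $J_k$ on $(x_k^b+E_k)\cap\mathcal D$. On the torus with $N<I$, increments are limited to length $1/4$ so that the plane does not wrap around.
2. The subspace is transported along the analysis: $E_{k+1}=Df_k(x_k^a)E_k$.
3. The next background is $f_k(x_k^a)+\varepsilon w_k$, projected onto $\mathcal D$ if necessary.

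The model errors $w_k$ are standard Gaussian, and all forcings and errors are mutually independent. We take $\varepsilon=\sigma^\gamma$ with $1<\gamma\le\infty$. The case $\gamma=\infty$ means $\varepsilon=0$, which is the perfect model cycle of TDT. The case $N=I$ is standard 4DVar. For bookkeeping, we transport in step 2 a full frame $V_k$ whose first $N$ vectors span $E_k$.

The background, analysis and end-of-window errors are

$$b_k=x_k^b-x_k,\qquad a_k=x_k^a-x_k,\qquad e_k=f_k(x_k^a)-x_{k+1}.$$

The last hypothesis says that a cycle which has lost the truth can find it again.

**(H4)** For every $r>0$ there are $m$ and $p>0$ such that, for every $N$, all small $\sigma$ and every state of the cycle, $|b_{k+m}|\le r$ with conditional probability at least $p$.

Let $\langle Y\rangle$ be the limit of $T^{-1}\sum_{k<T}\mathbb EY_k$ as $T\to\infty$ along any free ultrafilter. This average is linear, positive and invariant under time shifts. The ultrafilter may depend on $\sigma$ and $N$, so our estimates hold for upper and lower limits alike. As in TDT, performance is measured at the end of the window:

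$$\mathcal E_N=\langle|e|^2\rangle .$$

### 2.3 The error inside and outside the subspace

Let $\Pi_k$ be the orthogonal projector onto $E_k^\perp$, and define

$$s_k=\Pi_kb_k,\qquad d_k=|s_k|+|b_k|^2,\qquad \eta=\sigma^2+\varepsilon .$$

Thus $s_k$ is the part of the error that the analysis cannot correct. With $H=Dh_k(x_k)$ and $\mathbf E$ an orthonormal basis matrix of $E_k$, put

$$K_k=\mathbf E(\mathbf E^TH^TH\mathbf E)^{-1}\mathbf E^TH^T .$$

By (H1), $K_k$ is bounded and its range is $E_k$.

Call window $k$ *regular* if $|\xi_k|+|w_k|\le\ell:=\log(1/\sigma)$. An irregular window has probability $O(\sigma^\infty)$, meaning smaller than every power of $\sigma$.

**Lemma 2.** *Assume (H1). Then $|a_k|\le C(|b_k|+\sigma|\xi_k|)$. Moreover, there is $\delta_0>0$ such that, if $\sigma$ is small, $d_k\le\delta_0$ and window $k$ is regular, then*

$$|a_k|\le C(|s_k|+\sigma|\xi_k|),\qquad |b_{k+1}|\le C|a_k|+\varepsilon|w_k|,\tag{4}$$

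$$a_k=\sigma K_k\xi_k+O(|s_k|+\sigma^2|\xi_k|^2),\tag{5}$$

$$s_{k+1}=\Pi_{k+1}\Big[Df_k(x_k^a)s_k-\tfrac12D^2f_k(x_k)(a_k,a_k)+\varepsilon w_k\Big]+O(|a_k|^3).\tag{6}$$

*Proof.* For any point $x$ admissible in step 1, minimality and (H1) give

$$c|a_k|\le|h_k(x)-h_k(x_k)|+2\sigma|\xi_k|.$$

The point $x_k^b$ is always admissible, and $x_k+s_k$ is admissible when $d_k$ is small. This proves the first assertion and (4).

Under the stated conditions the minimizer is therefore interior, the projection in step 3 is inactive, and $a_k-s_k\in E_k$. The first-order condition for the minimum reads

$$\mathbf E^TH^T(Ha_k-\sigma\xi_k)=O(|a_k|^2+\sigma|\xi_k||a_k|),$$

which gives (5). For (6), expand $f_k(x_k)$ about $x_k^a$ and use that $\Pi_{k+1}Df_k(x_k^a)$ vanishes on $E_k$. ∎

We shall need (6) over a fixed number $n$ of windows. Let $M$ be the propagator along the truth from $k$ to $k+n$. Let $Q$ be $M$ followed by the projection onto $(ME_k)^\perp$. Put

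$$\zeta=\sum_{i=k}^{k+n-1}(1+|\xi_i|^2+|w_i|^2).$$

Suppose that $d_k\le\delta$ and that the $n$ windows are regular, with $\delta$ and $\sigma$ small depending on $n$. Since $\gamma>1$, we have $\eta\zeta\le\sigma\ell$. Induction with (4) and (6) gives, throughout the block,

$$|s_i|\le C_n(|s_k|+\eta\zeta),\qquad |a_i|\le C_n(\delta+\sigma\ell),\qquad |a_i|^2+|b_{i+1}|^2\le C_n(\delta|s_k|+\eta\zeta).\tag{7}$$

In particular $d_i\le\delta_0$, so the induction continues. The matrices and projectors in (6) differ from those obtained by transport along the truth by at most $C_n(\delta+\sigma\ell)$. Along the truth their product is $Q$. Consequently

$$\big|\,|s_{k+n}|-|Qs_k|\,\big|+|b_{k+n}|^2\le C_n(\delta+\sigma\ell)|s_k|+C_n\eta\zeta .\tag{8}$$

For $s_k\ne0$ we have $|Qs_k|=|s_k|\,g_n^{(N+1)}$, for a frame that begins with a basis of $E_k$ followed by $s_k/|s_k|$. This frame depends on all the past errors, but (1) is uniform in the frame. Writing $\mathbb E_k$ for expectation given everything before window $k$, we obtain

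$$C_q^{-1}e^{n\Lambda_{N+1}(q)}|s_k|^q\le\mathbb E_k|Qs_k|^q\le C_qe^{n\Lambda_{N+1}(q)}|s_k|^q.\tag{9}$$

Next, the computed frames have the correct statistics whenever the error is small. Along any sequence $\sigma\to0$,

$$\mathcal E_N\to0\quad\Longrightarrow\quad\langle\varphi(x,V)\rangle\to\int\varphi\,d\pi\quad\text{for all }\varphi\in C(Z).\tag{10}$$

Indeed, $|b_{k+1}|\le|e_k|+\varepsilon|w_k|$, so Lemma 2 gives $\langle|a|^2\rangle\to0$. Uniform continuity and shift invariance then give $\langle P\varphi-\varphi\rangle\to0$. Every weak limit of the averaged laws is thus stationary, and equals $\pi$.

Finally, (5) leads to the coefficient

$$c_N=\int\mathbb E_\omega\operatorname{tr}\big(Df_\omega\,KK^T\,Df_\omega^T\big)\,d\pi .\tag{11}$$

With $G=H^TH$, we have $KK^T=G^{-1/2}\,\mathcal P\,G^{-1/2}$, where $\mathcal P$ is the orthogonal projector onto $G^{1/2}E$. Adding one vector to $E$ adds a nonzero positive semidefinite matrix to $KK^T$. Since $Df_\omega$ is invertible,

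$$0<c_1<c_2<\dots<c_I.\tag{12}$$

This is the least-squares comparison made by TDT, here without orthogonality or complete observations.

### 2.4 The optimal subspace dimension

Put $q_*=\max(1,2/\gamma)\in[1,2)$, so that $\eta^{q_*}$ is of order $\sigma^2$. For a perfect model $q_*=1$.

**Theorem 1.** *Assume (H1)–(H4), and let $\sigma\to0$.*

*(a) If $\Lambda_{N+1}(q_*)<0$, then $\mathcal E_N=(c_N+o(1))\sigma^2$.*

*(b) If $\lambda_{N+1}<0\le\Lambda_{N+1}(q_*)$, then $\Lambda_{N+1}$ has a unique positive zero $\alpha_N\le q_*$, and*

$$\mathcal E_N=\sigma^{2\alpha_N/q_*+o(1)}.$$

*(c) If $\lambda_{N+1}>0$, then $\mathcal E_N=\sigma^{o(1)}$.*

*(d) If no $\Lambda_j(q_*)$ vanishes, then for all small $\sigma$ the unique optimal dimension is*

$$N_*=\max\big(1,\ \#\{j:\Lambda_j(q_*)>0\}\big)\ \ge\ N^++N^0,$$

*and $\mathcal E_N/\mathcal E_{N_*}\to\infty$ for every $N<N_*$. In general, every optimal dimension lies between $N_*$ and $\max(1,\#\{j:\Lambda_j(q_*)\ge0\})$.*

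The proof rests on two complementary estimates.

**Proposition 1.** *If $\Lambda_{N+1}(q)<0$, then $\langle d^q\rangle\le C\eta^q$ for small $\sigma$.*

*Proof.* Choose $n$ with $3^qC_qe^{n\Lambda_{N+1}(q)}\le1/4$, and then choose $\delta$ small. Since $d$ is bounded, irregular windows contribute $O(\sigma^\infty)$. By (8) and (9),

$$\mathbb E_kd_{k+n}^q\le\tfrac12d_k^q+C\eta^q\qquad\text{if }d_k\le\delta .$$

Let $W_k=\min(d_k,\delta)^q$. If $d_k>\delta$, (H4) supplies $m$ and $p$ such that $d_{k+m}\le\delta/2$ with probability at least $p$. In that case $\mathbb E_kW_{k+m}\le(1-p+2^{-q}p)W_k$.

Define stopping times by $t_0=0$, with $t_{i+1}=t_i+n$ if $d_{t_i}\le\delta$ and $t_{i+1}=t_i+m$ otherwise. For some $\kappa<1$ independent of $\sigma$,

$$\mathbb EW_{t_{i+1}}\le\kappa\,\mathbb EW_{t_i}+C\eta^q .$$

The conditional expectation of the sum of $W_k$ over $t_i\le k<t_{i+1}$ is at most $C(W_{t_i}+\eta^q)$. This follows from (7) in the first case, and from $W_k\le\delta^q=W_{t_i}$ in the second. Since $t_T\ge T$, summation gives $\sum_{k<T}\mathbb EW_k\le C+CT\eta^q$. Finally, $d^q\le CW$. ∎

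**Proposition 2.** *If $\Lambda_{N+1}(q)>0$, then $\mathcal E_N\ge c\eta^q$ for small $\sigma$.*

*Proof.* Here $N<I$. Choose $n$ with $3^{-q}C_q^{-1}e^{n\Lambda_{N+1}(q)}\ge4$, and then choose $\delta$ small. Regularity of the windows is independent of the forcings. Hence (8) and (9) give a constant $C_0>0$ such that

$$\mathbb E_k|s_{k+n}|^q\ge2|s_k|^q-C_0\eta^q\qquad\text{if }d_k\le\delta .$$

Put $\Phi_k=(|s_k|^q-C_0\eta^q)_+$. Jensen's inequality gives $\mathbb E_k\Phi_{k+n}\ge2\Phi_k\mathbf 1_{\{d_k\le\delta\}}$. Averaging in time and rearranging,

$$\langle\Phi\rangle\le2\langle\Phi\mathbf 1_{\{d>\delta\}}\rangle\le C\langle\mathbf 1_{\{d>\delta\}}\rangle\le C\mathcal E_N+O(\sigma^\infty).\tag{13}$$

The last step uses $|b_{k+1}|\le|e_k|+\varepsilon|w_k|$ and Chebyshev's inequality.

Suppose that $\mathcal E_N/\eta^q\to0$ along a sequence $\sigma\to0$, and put $R=(2C_0)^{1/q}$. By (13), the average frequency of the event

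$$\mathcal A_k=\{d_k\le\delta,\ |s_k|\le R\eta\}$$

tends to one. On $\mathcal A_k$, uniformly for bounded $\xi_k$ and $w_k$, equations (5) and (6) give

$$\frac{|s_{k+1}|}{\eta}\ge\Big|\frac{\varepsilon}{\eta}\Pi_{k+1}w_k-\frac{\sigma^2}{2\eta}\Pi_{k+1}D^2f_k(K_k\xi_k,K_k\xi_k)\Big|-CR-o(1).\tag{14}$$

We show that the right side exceeds $R$ with a frequency bounded away from zero, which is a contradiction.

If $\gamma\le2$, then $\varepsilon/\eta\ge1/2$. The projector $\Pi_{k+1}$ is nonzero and independent of $w_k$. It suffices to require $|\xi_k|\le1$, $|\Pi_{k+1}w_k|\ge R'$ and $|w_k|\le2R'$ for a large constant $R'$. This event has a fixed positive probability.

If $\gamma>2$, then $\sigma^2/\eta\to1$ and $\varepsilon/\eta\to0$. Take $x,\omega,v$ from (H2). Since $1\le N<I$, some $N$-dimensional space $E$ contains $v$ but not $Df_\omega^{-1}D^2f_\omega(v,v)$. Choose $\xi$ so that $K\xi$ is a large multiple of $v$. By continuity, the right side of (14) exceeds $R$ when $|w_k|\le1$ and $(x_k,E_k,\omega_k,\xi_k)$ lies in a fixed neighbourhood of $(x,E,\omega,\xi)$. By (10), the full support of $\pi$ and independence, the frequency of this event stays bounded away from zero. ∎

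*Proof of Theorem 1.* Suppose that $q\le2$ and $\Lambda_{N+1}(q)<0$. In a regular window with $d_k\le\delta_0$, equation (5) gives

$$e_k-\sigma Df_k(x_k)K_k\xi_k=O(d_k+\sigma^2|\xi_k|^2).\tag{15}$$

In any other window the left side is $O(1+\sigma|\xi_k|)$. Proposition 1 therefore yields

$$\big\langle|e-\sigma Df\,K\xi|^2\big\rangle\le C(\eta^q+\sigma^4).\tag{16}$$

In particular $\mathcal E_N\to0$, and (10) gives $\langle|Df\,K\xi|^2\rangle\to c_N$.

In case (a), continuity allows a choice $q\in(q_*,2)$. The right side of (16) is then $o(\sigma^2)$.

In case (b), Lemma 1 shows that $\Lambda_{N+1}$ is negative on an interval $(0,\alpha_N)$ and positive beyond it. Equation (16) gives $\mathcal E_N\le C\eta^q$ for each $q<\alpha_N$. Proposition 2 gives $\mathcal E_N\ge c\eta^q$ for each $q>\alpha_N$.

In case (c), $\mathcal E_N$ is bounded and Proposition 2 applies to every $q>0$.

For (d), if $\Lambda_{N+1}(q_*)>0$, Proposition 2 applies with some $q<q_*$, so $\mathcal E_N/\sigma^2\to\infty$. Combine this with (a), (12) and the ordering of the $\Lambda_j$. The inequality $N_*\ge N^++N^0$ follows from $\Lambda_j(q_*)\ge q_*\lambda_j$. ∎

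The proof also identifies the sense in which the customary rule is correct. For any $N\ge N^++N^0$, Proposition 1 holds for small $q$. Since $\eta=o(\sigma)$, Markov's inequality shows that the remainder in (15) is $o(\sigma)$ outside a vanishing fraction of windows. The limiting distribution of $e/\sigma$ thus has second moment $c_N$, which increases with $N$. When $N<N_*$, the excess mean square error comes entirely from the exceptional windows, which a short experiment may miss.

## 3 Applications

### 3.1 The Lorenz (1996) model

Consider, with cyclic indices and $I\ge9$,

$$\dot x_j=(x_{j+1}-x_{j-2})x_{j-1}-x_j+F_j,\qquad j=1,\dots,I.\tag{17}$$

The known forcing $\omega=(F_1,\dots,F_I)$ is constant within each window of length $\tau$. It is drawn independently for each window from a density that is positive on a ball $\Omega=\{|\omega|\le\rho\}$ and zero outside. If $\rho>8\sqrt I$, this law may be arbitrarily close in mean square to the constant forcing $F_j=8$.

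Let $\mathcal D$ be the ball of radius $\rho+1$ about the origin, and let $X$ be the closure of the set of states reachable from the origin. We use the rotating network of TDT: observations are spaced by $\Delta t$, and each variable is observed once in every four observation times. The window length is a multiple of $4\Delta t$.

**Theorem 2.** *Fix $I$, $\rho$ and $\tau$. For sufficiently small $\Delta t$, model (17) satisfies (H1)–(H4), so Theorem 1 applies. For a perfect model and small $\sigma$, the optimal dimension is less than $I$, and*

$$\limsup_{\sigma\to0}\ \min_N\mathcal E_N/\mathcal E_I<1 .$$

*Proof.* Let $B(x)$ be the quadratic term in (17). Since $B(x)\cdot x=0$, we have $\frac{d}{dt}|x|\le-|x|+|\omega|$. This gives the required invariance of $\mathcal D$, and $X\subset\{|x|\le\rho\}$.

The difference $u$ of two solutions in $\mathcal D$ satisfies $|\dot u|\le C|u|$. Grouping the observation times in fours gives, uniformly,

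$$|h_\omega(x)-h_\omega(x')|^2=\frac{1+O(\Delta t)}{4\Delta t}\int_0^\tau|u(t)|^2dt.\tag{18}$$

Since $|u(t)|\ge e^{-Ct}|u(0)|$, this proves (H1).

At $x=0$ and $\omega=0$, the derivative $Df$ is scalar and $D^2f(v,v)$ is a nonzero multiple of $B(v)$. Since $B(v)\perp v$ and $B\not\equiv0$, (H2) holds. Hypothesis (H3) is proved in the Appendix.

For (H4), note that unforced solutions satisfy $|x(t)|=e^{-t}|x(0)|$. By (18), $|h_0(x)|$ is then a constant multiple of $|x|$, up to a factor $1+O(\Delta t)$. Suppose that $|x_k|$, $|\omega_k|$, $\sigma|\xi_k|$ and $\varepsilon|w_k|$ are all at most $r$. For small $\Delta t$, the inequality $J_k(x_k^a)\le J_k(x_k^b)$ gives $|x_k^a|\le e^{\tau/2}|x_k^b|+Cr$. Hence

$$|x_{k+1}^b|\le e^{-\tau/2}|x_k^b|+Cr .$$

A sufficiently long run of windows with $|\omega_k|\le r/2$ and $|\xi_k|,|w_k|\le1$ first brings the truth within $r$ of the origin. It then brings the background within $Cr$. The length and probability of this run do not depend on the state or on $\sigma$, provided $\sigma$ is small. This proves (H4).

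Finally, $\det M_n=e^{-nI\tau}$, so $\mu_I(M_n)\le e^{-n\tau}$. By (2), $\Lambda_I(1)\le-\tau$. Theorem 1(a) gives $\mathcal E_{I-1}/\mathcal E_I\to c_{I-1}/c_I<1$. ∎

### 3.2 Models that need more than $N^++N^0$ directions

Both examples are perfect models on a torus, observed through $h(x)=(\cos2\pi x_j,\sin2\pi x_j)_j$. Thus (H1) holds, and standard 4DVar has $\mathcal E_I=O(\sigma^2)$.

#### 3.2.1 An arbitrarily large excess

**Proposition 3.** *Given $1\le j_0<I$ and $0<q<1$, there is a model satisfying (H1)–(H4) with $N^+=j_0$, $N^0=0$ and $\mathcal E_N\ge c\sigma^{2q}$ for every $N<I$. In particular, $N_*=I$.*

*Proof.* With the sine taken componentwise, let

$$f(x)=L\big[x+(2\pi)^{-1}S\sin2\pi(x+\theta)\big]+\theta'.$$

The four parameters are independent. The shifts $\theta,\theta'$ are uniform on $\mathbb T^I$. The matrix $S$ has a positive density on $\{\|S\|\le3/4\}$. The integer $L$ equals $1$ or $L_0$.

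The derivatives $L[\mathrm{Id}+S\operatorname{diag}\cos2\pi(x+\theta)]$ along the truth are independent and identically distributed. Their law has a density, and its support contains a neighbourhood of the identity. The next position is uniform and independent of the derivative. Hence (H3) holds, because translating a density is continuous in $L^1$ and small rotations generate all rotations. For (H2), take $v$ to be the first coordinate vector, $\sin2\pi(x_1+\theta_1)=1$, and $Sv$ not parallel to $v$.

For (H4), let $W(b)=|h(x+b)-h(x)|=2(\sum_j\sin^2\pi b_j)^{1/2}$. Minimality gives $W(a_k)\le W(b_k)+2\sigma|\xi_k|$. Take $L=1$ and $S=\frac12\mathrm{Id}$, and let $\theta$ shift the midpoint of truth and analysis to $(\frac12,\dots,\frac12)$. Each error component $t\in[-\frac12,\frac12]$ then becomes $t-\sin(\pi t)/(2\pi)$, which reduces $W$ by a fixed factor $\kappa<1$. By continuity, for any $r>0$ we have $W(b_{k+1})\le\kappa W(b_k)+r$ with probability bounded below. Iteration gives (H4).

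Let $\lambda_j^0$ be the exponents for $L\equiv1$. They are distinct, because independent identically distributed matrices generating a Zariski-dense semigroup have a simple Lyapunov spectrum (Gol'dsheid and Margulis, 1989). For $S\equiv\frac12\mathrm{Id}$, all exponents would equal $\int_0^1\log(1+\frac12\cos2\pi t)\,dt<0$. The top exponent is upper semicontinuous in the law, so concentrating $S$ near $\frac12\mathrm{Id}$ makes $\lambda_1^0<0$.

Choose $t\in(-\lambda^0_{j_0},-\lambda^0_{j_0+1})$, and let $L=L_0$ with probability $t/\log L_0$. Then $\lambda_j=\lambda_j^0+t$, so $N^+=j_0$ and $N^0=0$. On the other hand, (2) gives

$$\Lambda_I(q)\ge\log\mathbb EL^q-q\log4>0$$

for large $L_0$. Proposition 2 completes the proof. ∎

#### 3.2.2 An autonomous deterministic model

The failure of the customary rule does not depend on random forcing.

**Proposition 4.** *For every $q>0$ there is a smooth map of $\mathbb T^2$ with the following properties. Almost every orbit has one positive and one negative upper Lyapunov exponent. For a uniformly distributed initial truth and an initial subspace of slope in $[1,2]$, we have $\mathcal E_1\ge\sigma^{2q}$ for small $\sigma$, while $\mathcal E_2=O(\sigma^2)$.*

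*Proof.* For large $\Gamma$, choose a smooth circle map $\psi$ with $1/\Gamma\le\psi'\le\Gamma$. Require $\psi'=\Gamma$ on an arc $U$ of length $1/20$, and $\psi'=1/\Gamma$ outside an arc $U^+$ of length $1/10$. The transitions can be adjusted to make the degree an integer. Let $U^\circ$ be the middle half of $U$, and let $U'$ be a closed arc on which $\psi''\ne0$. For a large integer $L\ge2\Gamma$, put

$$f(\theta,u)=(L\theta,\ \psi(u)+L\theta).$$

Tangent slopes evolve by $\nu\mapsto1+\psi'\nu/L$. This map preserves $[1,2]$ and sends $0$ to $1$.

Condition on $u_0$ and the first $k\ge1$ base-$L$ digits of $\theta_0$. Then $\theta_k$ is uniform on $[0,1)$, and a lift of $u_k$ is a function of $\theta_k$ with slope in $[1,2]$. The preimage of an arc $A$ consists of at most three intervals, of total length between $|A|/2$ and $2|A|$. Let $A$ be any of $U^\circ,U',U^+$. For large $L$, the next digit forces $u_k\in A$ with probability at least $|A|/4$, and permits it with probability at most $3|A|$.

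By the strong law for martingales, $U^+$ is almost surely visited with upper frequency at most $0.3$. The singular values of $M_n$ are comparable to $L^n$ and $\prod_{k<n}\psi'(u_k)$. The exponents are therefore $\log L$ and at most $-0.4\log\Gamma$.

Now take $N=1$. Measure the uncorrected error vertically, by $\tilde s_k=b_k^u-\nu_kb_k^\theta$, where $\nu_k$ is the slope of $E_k$. Its size is comparable to $|s_k|$. In a regular window with $d_k\le\delta$, where $\delta$ is small, Taylor's formula gives

$$\tilde s_{k+1}=\psi'(u_k^a)\tilde s_k-\tfrac12\psi''(\bar u_k)(a_k^u)^2,\tag{19}$$

with $\bar u_k$ between $u_k$ and $u_k^a$.

Let $n=\lceil2\ell/\log\Gamma\rceil$. With probability at least $c\,160^{-n}$, we have $u_k\in U'$ and $u_{k+1},\dots,u_{k+n}\in U^\circ$. Condition on such a truth, which is independent of the observation errors, and suppose that $d_k\le\delta$.

Then $|\tilde s_{k+1}|\ge\sigma^2$ with probability bounded below. If $|\tilde s_k|\ge R\sigma^2$ for a large constant $R$, this follows from (4) and (19) whenever $|\xi_k|\le1$. Otherwise it follows from (5) and (19) whenever $K_k\xi_k$ is sufficiently large and $\xi_k$ is bounded.

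The next $n$ windows are all regular with probability tending to one. In these windows, (19) reduces to $\tilde s_{i+1}=\Gamma\tilde s_i$ for as long as $d_i\le\delta$. Since $\Gamma^n\sigma^2\ge1$, one of $d_k,\dots,d_{k+n+1}$ must exceed $\delta$. Hence

$$\mathcal E_1\ge c\langle\mathbf 1_{\{d>\delta\}}\rangle\ge\frac{c\,160^{-n}}{n+2}\ge\frac c\ell\,\sigma^{2\log160/\log\Gamma}.$$

It suffices to take $\Gamma>160^{1/q}$. ∎

## 4 Conclusions

An optimal subspace dimension exists for nonlinear 4DVar-AUS, as TDT proposed. Under (H1)–(H4) it is set by the moment exponents $\Lambda_j(q_*)$. Each direction beyond the optimum increases the coefficient of $\sigma^2$. Each dimension below it gives a larger order of error, even when all the omitted Lyapunov exponents are negative. Model error of size $O(\sigma^2)$ leaves $N_*$ unchanged. Model error of size $\sigma^\gamma$, with $1<\gamma<2$, raises the relevant moment order to $2/\gamma$.

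The results concern the limit of small observation error and a cost function without a background term. The general theorem uses random forcing through (H3). It does not cover the Lorenz model with exactly constant forcing, although Proposition 4 shows that the rule $N^++N^0$ also fails for some autonomous systems. We have not evaluated $N_*$ for the Lorenz model. Formula (2) expresses it through the tangent model alone, without reference to the observing network.

## Appendix A. Verification of (H3) for the Lorenz model

**The Lie algebra.** Let $A(x)=DB(x)$, which is linear in $x$ and traceless. These matrices generate the Lie algebra $\mathfrak{sl}(I)$. This fact is due to Bedrossian et al. (2022), and we include a short verification.

Let $U_{ij}$ be the matrix units, and let $A_k$ be the value of $A$ at the $k$-th coordinate vector. Then

$$A_k=U_{k+1,k+2}-U_{k+1,k-1}+U_{k-1,k-2}-U_{k+2,k+1}.$$

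For $I\ge9$, multiplication gives

$$[A_k,A_{k+4}]=U_{k+3,k+1},\qquad[A_k,U_{k-2,k-4}]=U_{k-1,k-4}.$$

Steps of length two and three connect any two sites. Taking brackets along a shortest path gives every off-diagonal matrix unit, and these generate $\mathfrak{sl}(I)$.

**Loops at the origin.** At $x=0$ and $\omega=0$ we have $\partial f/\partial\omega=(1-e^{-\tau})\mathrm{Id}$. By the implicit function theorem, a small forcing $u$ can be followed by a forcing $-e^{-\tau}u+O(|u|^2)$ so that the trajectory from the origin returns there. Integrating (17) over this loop gives

$$\int x\,dt=\kappa u+O(|u|^2),\qquad\kappa=\tau(1-e^{-\tau}).$$

The propagator of the loop is therefore $e^{-2\tau}T(u)$, where

$$T(u)=\mathrm{Id}+\kappa A(u)+O(|u|^2)\in SL(I,\mathbb R).$$

Let $\mathcal S$ be the semigroup generated by these matrices. Its closure contains $\lim_nT(u/n)^n=\exp(\kappa A(u))$ for every $u\in\mathbb R^I$. Hence $\mathcal S$ is dense in $SL(I,\mathbb R)$.

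**Accessibility.** From the origin with any frame, loops approximate any other frame. Following the loops by a path to a reachable state, we can enter any nonempty open subset of $Z$.

From a general point of $Z$, zero forcing brings the state to the origin in the limit, and the frames converge along a subsequence. A forcing sequence that works from the limit point also works from nearby points. Nearby forcing sequences have positive probability, which proves the second part of (H3).

**Continuity in total variation.** Consider the product

$$T(u_r)S_{r-1}T(u_{r-1})\cdots S_1T(u_1),\qquad S_i\in\mathcal S.$$

The image of its derivative at $u_1=\dots=u_r=0$, translated to the identity, is $\sum_iR_i^{-1}A(\mathbb R^I)R_i$, where $R_i=S_{i-1}\cdots S_1$. The conjugates of $A(\mathbb R^I)$ span a nonzero ideal of the simple algebra $\mathfrak{sl}(I)$, and hence span all of it. By the density of $\mathcal S$, we can choose $r$ and the $S_i$ so that the derivative is onto.

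These variations keep the final state at the origin, while varying the last forcing moves that state in every direction. So the map from forcings to the final state and normalized propagator is a submersion at one forcing sequence. This persists for initial states near the origin. A fixed number of unforced windows brings all of $X$ into that neighbourhood.

Since $SL(I,\mathbb R)$ acts transitively on frames, there is thus an $m$ such that, for every $z\in Z$, the map from $\Omega^m$ to the final state and frame is a submersion at some interior point. This map is real analytic, so it is a submersion almost everywhere.

The last step is a standard one (compare Agrachev et al., 2007). Near a point of submersion, use the final state and frame as part of a coordinate system on $\Omega^m$. These coordinates vary continuously with $z$ in the $C^1$ topology. By change of variables, the image of a continuous density compactly supported in such a chart varies continuously in total variation. Finite sums of such densities approximate the law of the forcings in $L^1$. Hence $z\mapsto P^m(z,\cdot)$ is continuous in total variation. ∎
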